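\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumitem,tikz}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand\Z{\mathbb{Z}}
\newcommand\kk{\Bbbk}
\newcommand\one{\mathbf{1}}
\newcommand\triv{\underline{\Bbbk}}
\newcommand\ba{\mathbf{a}}
\newcommand\bb{\mathbf{b}}
\newcommand\bg{\mathbf{g}}
\newcommand\bh{\mathbf{h}}
\newcommand\bu{\mathbf{u}}
\newcommand\bv{\mathbf{v}}
\newcommand\cS{\mathcal{S}}
\newcommand\fS{\mathfrak{S}}
\newcommand\go{\mathsf{V}}
\newcommand\Par{\mathit{Par}}
\newcommand\Heis{\mathit{Heis}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\tikzset{anchorbase/.style={baseline={([yshift=-0.5ex]current bounding box.center)}}}
\newcommand\token[3]{\filldraw[blue] (#2) circle (1.5pt) node[anchor=#1] {$\scriptstyle #3$}}

\newtheorem{theo}{Theorem}[section]
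\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{conv}[theo]{Convention}
\newtheorem{defin}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Embedding group partition categories]{A short proof of the embedding theorem \\ for group partition categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every finite group $G$, Nyobe Likeng and Savage embedded the group partition category $\Par(G)$ into the group Heisenberg category. We give a short proof of their theorem over an arbitrary commutative ring. We show that the relevant morphisms of the Heisenberg category are determined by their values on \emph{points}, which turns the relations of $\Par(G)$ into identities between tuples. Faithfulness then reduces to a statement about the powers of a single bubble, which we prove by counting. No basis theorem for the Heisenberg category is needed. Finally, we read off from the same points that the embedding respects the actions on modules for wreath products.
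\end{abstract}

\maketitle
\thispagestyle{empty}

\tableofcontents

\section{Introduction}

The \emph{group partition category} $\Par(G)$ is a linear monoidal category that describes the maps between tensor powers of the permutation representation of the wreath product $G^n \rtimes \fS_n$, uniformly in $n$. It was introduced by Nyobe Likeng and Savage in \cite{NS21}. For trivial $G$ it is the partition category underlying Deligne's interpolation category \cite{Del07}. In general it is a diagrammatic model for one of the tensor envelopes of Knop \cite{Kno07}, and it gives rise to the colored partition algebras of Bloss \cite{Blo03}.

The \emph{group Heisenberg category} $\Heis(G)$ describes induction and restriction between the same wreath products. It is due to Khovanov \cite{Kho14} for trivial $G$, and to Rosso and Savage \cite{RS17,Sav19} in general. Restricting and then inducing amounts to tensoring with the permutation representation. This is reflected in the embedding theorem \cite[Th.~7.1]{NS21}: for any finite group $G$ and any commutative ground ring, there is an explicit faithful monoidal functor
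\[
    \Psi \colon \Par(G) \to \Heis(G)
\]
that sends the generating object to $\uparrow \otimes \downarrow$.

The proof in \cite{NS21} follows the one for trivial $G$ in \cite{NSR21}, and it has two halves. To show that $\Psi$ exists, one expands each relation of $\Par(G)$ as a sum of Heisenberg diagrams and simplifies. The image of the crossing is already a sum, so this takes several pages. To show that $\Psi$ is faithful, one filters the morphism spaces and computes leading terms, using the appendix of \cite{NSR21}, written with Ryba. One then applies the basis theorem of Brundan, Savage, and Webster \cite[Th.~7.2]{BSW21}, whose proof involves a categorical comultiplication and generalized cyclotomic quotients. Over a domain of characteristic zero, Schur--Weyl duality gives an easier route to faithfulness; for trivial $G$, see \cite[\S5]{NSR21} and also \cite[\S4]{BV22}. That route is closed in positive characteristic, where a polynomial is not determined by its values at the integers.

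In this paper we prove the embedding theorem in its full generality (Theorem~\ref{main}), with one tool serving for both halves. To each tuple of elements of a finite free $G$-set we attach a morphism of $\Heis(G)$, which we call a \emph{point}. Morphisms out of $(\uparrow \otimes \downarrow)^{\otimes k}$ are determined by their values on points (Proposition~\ref{enough}). The images of the generators act on points by deleting, repeating, translating, comparing, and exchanging entries (Lemma~\ref{rules}). So the braid relation, for example, holds because both of its sides reverse a triple.

Evaluating at a well-chosen point also isolates a single coefficient of a morphism of $\Par(G)$. This reduces faithfulness to the linear independence of the powers of the clockwise bubble. We prove this independence by observing that a closed diagram acts on the trivial module of $G^n \rtimes \fS_n$ by a polynomial in $n|G|$ with \emph{integer} coefficients (Lemma~\ref{count}). Integrality is what allows an arbitrary ground ring. We take from the literature only the isotopy invariance of Heisenberg diagrams and textbook facts about Frobenius objects.

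The two categories and the formulas for $\Psi$ are those of \cite{NS21}. Testing partition diagrams on tuples, starting from a finest partition, is the classical argument for Schur--Weyl duality \cite{Jon94,Blo03}; what we add is that it can be carried out inside $\Heis(G)$. Our spanning lemma is a labelled form of the normal form for commutative Frobenius objects \cite{Koc04,Com20}. It is also contained in \cite[Th.~4.4]{NS21}, and we prove it directly. We write the standard action of $\Heis(G)$ in the language of Joyal's species \cite{Joy81}, much as Morton and Vicary \cite{MV12} do for trivial $G$. Counting by falling factorials is familiar from the chromatic polynomial and from \cite{Del07}.

We fix notation for wreath products in Section~\ref{sec:wreath}, and recall the two categories in Sections~\ref{sec:Par} and~\ref{sec:Heis}. Section~\ref{sec:action} contains the counting argument, and Section~\ref{sec:points} introduces points. The embedding theorem is proved in Section~\ref{sec:embed}. In Section~\ref{sec:compat} we recover the compatibility of $\Psi$ with the categorical actions.

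\section{Wreath products\label{sec:wreath}}

Throughout, $\kk$ is a commutative ring and $G$ is a finite group. For $r \ge 0$, let
\[
    X_r := p_1 G \sqcup \dotsb \sqcup p_r G
\]
be the free right $G$-set on symbols $p_1,\dotsc,p_r$, so that $X_r \subseteq X_{r+1}$. Its automorphism group is the wreath product $G_r = G^r \rtimes \fS_r$, of order $r!\,|G|^r$, which acts on the left. This group is generated by the transpositions $s_i \colon p_i \leftrightarrow p_{i+1}$ and the elements $g^{(i)} \colon p_i \mapsto p_i g$ for $g \in G$. The stabilizer of $p_1$ is the copy of $G_{r-1}$ acting on the remaining orbits.

The group $G_r$ is transitive on $X_r$. It moves any pair $(a,b) \in X_r^2$ to one of the pairs
\begin{equation} \label{pairs}
    (p_1, p_1 g),\ g \in G, \qquad \text{or} \qquad (p_1,p_2),
\end{equation}
according to whether or not $aG = bG$.

\section{Group partition categories\label{sec:Par}}

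\begin{conv}
In a strict monoidal category, juxtaposition denotes the tensor product, and composition is always written $\circ$. The name of an object also stands for its identity morphism, and $\one$ is the unit object. A \emph{layer} is a generating morphism tensored on both sides with identities. We number tensor factors from left to right.
\end{conv}

\begin{defin}[{\cite[Def.~4.1]{NS21}}]
The strict $\kk$-linear monoidal category $\Par(G)$ is generated by an object $\go$ and morphisms
\[
    \mu \colon \go\go \to \go,\quad
    \Delta \colon \go \to \go\go,\quad
    \sigma \colon \go\go \to \go\go,\quad
    \eta \colon \one \to \go,\quad
    \varepsilon \colon \go \to \one,\quad
    \tau_g \colon \go \to \go \ \ (g \in G),
\]
called the merge, split, crossing, unit, counit, and tokens. The relations are
\begin{gather}
    \label{P1}
    \mu \circ (\go\eta) = \go,\qquad
    (\go\varepsilon) \circ \Delta = \go = (\varepsilon\go) \circ \Delta,\qquad
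    (\mu\go) \circ (\go\Delta) = \Delta \circ \mu = (\go\mu) \circ (\Delta\go),
    \\ \label{P2}
    \sigma \circ \sigma = \go\go,\qquad
    (\sigma\go) \circ (\go\sigma) \circ (\sigma\go) = (\go\sigma) \circ (\sigma\go) \circ (\go\sigma),
    \\ \label{P3}
    \begin{gathered}
    \sigma \circ (\go\eta) = \eta\go,\qquad
    (\go\varepsilon) \circ \sigma = \varepsilon\go, \\
    (\go\mu) \circ (\sigma\go) \circ (\go\sigma) = \sigma \circ (\mu\go),\qquad
    (\go\sigma) \circ (\sigma\go) \circ (\go\Delta) = (\Delta\go) \circ \sigma,
    \end{gathered}
    \\ \label{P4}
    \mu \circ \sigma = \mu,\qquad
    \mu \circ (\tau_g \tau_h) \circ \Delta = \delta_{g,h}\, \tau_g,
    \\ \label{P5}
    \begin{gathered}
    \tau_g \circ \tau_h = \tau_{gh},\qquad
    \tau_1 = \go,\qquad
    \sigma \circ (\tau_g \go) = (\go \tau_g) \circ \sigma, \\
    \Delta \circ \tau_g = (\tau_g \tau_g) \circ \Delta,\qquad
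    \tau_g \circ \eta = \eta.
    \end{gathered}
\end{gather}
\end{defin}

The relations that move a generator through a crossing make $\Par(G)$ a symmetric monoidal category. By \eqref{P1} and \eqref{P4}, $\go$ is a commutative Frobenius object in it; in particular $\mu$ is associative \cite[Prop.~2.3.24]{Koc04}. The object $\go$ is self-dual, with cup $\Delta \circ \eta$ and cap $\beta := \varepsilon \circ \mu$, and we have
\begin{equation} \label{bend}
    \mu = (\beta\go) \circ (\go\Delta),\qquad \varepsilon = \beta \circ (\go\eta).
\end{equation}
By \eqref{P5}, the cup is invariant under $\tau_g\tau_g$. Since a cup determines its cap, so is $\beta$. Hence \eqref{bend} gives
\begin{equation} \label{slide}
    \tau_g \circ \mu = \mu \circ (\tau_g\tau_g),\qquad \varepsilon \circ \tau_g = \varepsilon.
\end{equation}

For $m \ge 1$, let $\mu_m \colon \go^m \to \go$ be the iterated merge, and let $\varepsilon_m := \varepsilon \circ \mu_m$. By \eqref{P1} and \eqref{bend}, we have $(\varepsilon_m \go) \circ (\go^{m-1}\Delta) = \mu_m$. Therefore
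\begin{equation} \label{fuse}
    (\varepsilon_m \varepsilon_n) \circ (\go^{m-1} \Delta \go^{n-1}) = \varepsilon_{m+n-1}.
\end{equation}

A \emph{$G$-partition} of $\{1,\dotsc,k\}$ is a set partition $P$ together with labels $\bg = (g_1,\dotsc,g_k) \in G^k$. We call $(P,\bg)$ and $(P,\bh)$ \emph{equivalent} if $i \mapsto g_i h_i^{-1}$ is constant on each part. If the parts have sizes $m_1,\dotsc,m_r$, define
\[
    [P,\bg] := (\varepsilon_{m_1} \dotsm \varepsilon_{m_r}) \circ \pi \circ (\tau_{g_1} \dotsm \tau_{g_k}) \colon \go^k \to \one,
\]
where $\pi$ is a permutation of the factors that gathers each part into an interval. By commutativity and associativity, this does not depend on how we order the parts or their elements. By \eqref{slide}, it depends only on the equivalence class of $(P,\bg)$. Let $\omega := \varepsilon \circ \eta \in \End(\one)$.

\begin{lem} \label{span}
The $\kk$-module $\Hom_{\Par(G)}(\go^k,\one)$ is spanned by the morphisms $\omega^m \circ [P,\bg]$, where $m \ge 0$ and $(P,\bg)$ is a $G$-partition of $\{1,\dotsc,k\}$.
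\end{lem}

\begin{proof}
These spans contain the identity of $\one$, so it suffices to see that they are closed under precomposition with a layer. We use \eqref{P5} and \eqref{slide} to move tokens. A crossing exchanges two elements, and a token changes a label. A merge replaces one element by two with the same part and label. A counit adds a singleton part. A unit removes an element from its part, and leaves a factor $\omega$ if that part was a singleton.

Finally, consider a split whose outputs are $i$ and $i+1$. If these lie in the same part, we may assume that they are merged first. Then \eqref{P4} gives zero if $g_i \ne g_{i+1}$, and otherwise replaces them by one element. If they lie in different parts, we pass to an equivalent $G$-partition with $g_i = g_{i+1}$ and move these two tokens through the split. Then \eqref{fuse} joins the two parts.
\end{proof}

\section{The group Heisenberg category\label{sec:Heis}}

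We use the presentation of \cite[Def.~6.1]{NS21}, with letters for the generators.

\begin{defin}
The strict $\kk$-linear monoidal category $\Heis(G)$ is generated by objects $E = {\uparrow}$ and $F = {\downarrow}$ and morphisms
\begin{gather*}
    s =
    \begin{tikzpicture}[anchorbase]
        \draw[->] (0,0) -- (0.5,0.5);
        \draw[->] (0.5,0) -- (0,0.5);
    \end{tikzpicture}
    \colon EE \to EE,\qquad
    e_g =
    \begin{tikzpicture}[anchorbase]
        \draw[->] (0,0) -- (0,0.6);
        \token{east}{0,0.25}{g};
    \end{tikzpicture}
    \ \colon E \to E \quad (g \in G),
    \\
    c =
    \begin{tikzpicture}[anchorbase]
        \draw[->] (0,0.15) -- (0,0) arc(180:360:0.2) -- (0.4,0.15);
    \end{tikzpicture}
    \colon \one \to FE,\quad
    d =
    \begin{tikzpicture}[anchorbase]
        \draw[->] (0,-0.15) -- (0,0) arc(180:0:0.2) -- (0.4,-0.15);
    \end{tikzpicture}
    \colon EF \to \one,\quad
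    c' =
    \begin{tikzpicture}[anchorbase]
        \draw[<-] (0,0.15) -- (0,0) arc(180:360:0.2) -- (0.4,0.15);
    \end{tikzpicture}
    \colon \one \to EF,\quad
    d' =
    \begin{tikzpicture}[anchorbase]
        \draw[<-] (0,-0.15) -- (0,0) arc(180:0:0.2) -- (0.4,-0.15);
    \end{tikzpicture}
    \colon FE \to \one.
\end{gather*}
Put $c_g := (Fe_g) \circ c$ and $d'_g := d' \circ (Fe_g)$, and define the sideways crossings
\[
    t := (FEd) \circ (FsF) \circ (cEF) \colon EF \to FE,\qquad
    t' := (d'EF) \circ (FsF) \circ (FEc') \colon FE \to EF.
\]
The relations are
\begin{gather}
    \label{H1}
    \begin{gathered}
    s \circ s = EE,\qquad
    (sE) \circ (Es) \circ (sE) = (Es) \circ (sE) \circ (Es), \\
    e_g \circ e_h = e_{gh},\qquad
    e_1 = E,\qquad
    s \circ (e_g E) = (E e_g) \circ s,
    \end{gathered}
    \\ \label{H2}
    (dE) \circ (Ec) = E,\qquad (Fd) \circ (cF) = F,
    \\ \label{H3}
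    \begin{gathered}
    t' \circ t = EF,\qquad
    t \circ t' + \textstyle\sum_{g \in G} c_g \circ d'_{g^{-1}} = FE, \\
    (d'E) \circ (Fs) \circ (cE) = 0,\qquad
    d' \circ c_g = \delta_{g,1}.
    \end{gathered}
\end{gather}
\end{defin}

Diagrams in $\Heis(G)$ are invariant under planar isotopy \cite[Th.~1.3(b),(c)]{Sav19}; in \cite{Kho14,RS17} this is part of the definition. Thus rotation through $180^\circ$ is a $\kk$-linear involution $f \mapsto f^*$ that reverses both composition and tensor product. It interchanges $E$ with $F$, $c$ with $d'$, $d$ with $c'$, and $t$ with $t'$. The morphisms $s^*$ and $e_g^*$ are the downward crossing and tokens. Writing $c^{(2)} := (FcE) \circ c$ for two nested cups, we have the isotopies
\begin{equation} \label{isotopy}
    (e_g^* E) \circ c = c_g,\qquad
    (tE) \circ (Ec) = (Fs) \circ (cE),\qquad
    (s^* EE) \circ c^{(2)} = (FFs) \circ c^{(2)}.
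\end{equation}
The second and fourth relations in \eqref{H3} give $t \circ t' \circ c_g = 0$ and $d' \circ t \circ t' = 0$. By the first,
\begin{equation} \label{curl}
    t' \circ c_g = 0,\qquad d' \circ t = 0.
\end{equation}

By \eqref{H1}, the group $G_r$ acts on $E^r$, with $s_i$ crossing strands $i$ and $i+1$, and $g^{(i)}$ placing $e_g$ on strand $i$. We use the same letter for $w \in G_r$ and the corresponding automorphism of $E^r$. Finally, we set
\[
    V := EF,\qquad \hat\omega := d \circ c' \in \End(\one).
\]
The morphism $\hat\omega$ is the \emph{clockwise bubble}.

\section{Categorical action\label{sec:action}}

In this section we show that the clockwise bubble satisfies no polynomial equation. We use the action of $\Heis(G)$ by induction and restriction \cite[\S7]{RS17}, in a form suited to counting.

Let $\cS$ be the category of functors from the groupoid of finite free right $G$-sets to $\kk$-modules. An object $M$ of $\cS$ amounts to a $\kk G_n$-module $M(X_n)$ for each $n$. Write $X^+ := X \sqcup {\star} G$ for $X$ with a new orbit adjoined, with \emph{base point} $\star$. For $y \in X$, let $\theta_y \colon (X \setminus yG)^+ \to X$ be the isomorphism that sends $\star$ to $y$ and fixes the other orbits. We let $E$ and $F$ act on $\cS$ by
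\[
    (EM)(X) := \bigoplus_{y \in X} M(X \setminus yG),\qquad
    (FM)(X) := M(X^+),
\]
and write $[y,m]$ for the element $m$ of the summand indexed by $y$. The generating morphisms act by the natural transformations
\begin{equation} \label{action}
\begin{aligned}
    e_g &\colon [y,m] \mapsto [yg^{-1},m], &
    c &\colon m \mapsto [\star,m], &
    d &\colon [y,m] \mapsto \theta_y m, \\
    s &\colon [y,[y',m]] \mapsto [y',[y,m]], \quad &
    d' &\colon [y,m] \mapsto \delta_{y,\star}\, m, \quad &
    c' &\colon m \mapsto \textstyle\sum_{y \in X} [y,\theta_y^{-1} m].
\end{aligned}
\end{equation}
The relations \eqref{H1} and \eqref{H2} are immediate. For \eqref{H3}, separate the summands with $y \in X$ from those with $y \in {\star}G$ to get
\[
    (FEM)(X) = (EFM)(X) \oplus \bigoplus_{y \in {\star}G} M(X).
\]
By \eqref{action}, $t$ and $t'$ are the inclusion of and projection onto $(EFM)(X)$, while $c_g$ and $d'_{g^{-1}}$ are those for the summand $y = {\star}g^{-1}$. Also $(Fs) \circ (cE)$ sends $[y,m]$ to $[y,[\star,m]]$, which $d'E$ kills since $y \ne \star$. So \eqref{H3} holds, and $\Heis(G)$ acts on $\cS$. Note that $\hat\omega$ acts on $M(X)$ as multiplication by $|X|$.

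Let $\triv \in \cS$ be the constant functor with value $\kk$.

\begin{lem} \label{count}
Suppose $\kk = \Z$. For each $D \in \End_{\Heis(G)}(\one)$, there is a unique polynomial $\lambda_D \in \Z[z]$ such that $D$ acts on $\triv(X)$ as multiplication by $\lambda_D(|X|)$ for all $X$.
\end{lem}

\begin{proof}
Uniqueness is clear, since $|X|$ takes infinitely many values. For existence, we may assume that $D = L_m \circ \dotsb \circ L_1$ is a composite of layers $L_i \colon W_{i-1} \to W_i$.

Let $W$ be a word in $E$ and $F$, and give each $F$ in it a base point of its own. Then $(W\triv)(X)$ has a basis of \emph{lists} $[y_1,[y_2,\dotsc,[y_l,1]\dotsb]]$, with one entry for each $E$. The entries lie in distinct orbits, and each lies in $X$ or in the orbit adjoined by some $F$ to its left. By \eqref{action}, layers act on lists as follows, where $\star$ is the base point of the $F$ being created or removed.
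\begin{itemize}
    \item A token translates an entry, and a crossing exchanges two entries.
    \item The cup $c$ inserts the entry $\star$. The cap $d'$ deletes an entry if it equals $\star$, and otherwise gives zero.
    \item The cap $d$ deletes an entry $y$ and replaces ${\star}g$ by $yg$ in the later entries. The cup $c'$ does the reverse, summed over all possible $y$.
\end{itemize}
Thus a layer sends a list $u$ to a sum of distinct lists. Whether a given list $u'$ occurs in this sum depends only on the equalities among the $G$-translates of the base points and of the entries of $u$ and $u'$. In particular, it is unaffected by enlarging $X$ or by applying an isomorphism to $X$.

It follows that $D$ acts on $\triv(X)$ by the number of \emph{paths} in $X$, that is, of sequences of lists $(u_0,\dotsc,u_m)$ with $u_i$ occurring in $L_i u_{i-1}$ for all $i$. Define the \emph{support} of a path to be the union of those orbits of $X$ that contain an entry of some $u_i$. The paths in $X$ with support $Y$ are precisely the paths in $Y$ with full support. The group $\Aut(Y)$ acts \emph{freely} on them, because an automorphism that fixes such a path fixes an element of every orbit of $Y$. So, if $Y$ has $j$ orbits, their number is $N_j\, j!\, |G|^j$ for an integer $N_j$ that depends only on $j$ and the layers. Moreover, $N_j = 0$ once $j$ exceeds the number of entries in a path. If $X$ has $n$ orbits, the number of paths in $X$ is therefore
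\[
    \sum_{j} \binom{n}{j} N_j\, j!\, |G|^j
    = \sum_{j} N_j \prod_{i=0}^{j-1} \bigl(|X| - i|G|\bigr). \qedhere
\]
\end{proof}

\begin{prop} \label{bubble}
Let $\kk$ be any commutative ring, $q \in \kk[z]$, and $r \ge 0$. If $q(\hat\omega) E^r = 0$ in $\End_{\Heis(G)}(E^r)$, then $q = 0$.
\end{prop}

\begin{proof}
The relations of $\Heis(G)$ have integer coefficients, so its morphism spaces over $\kk$ are obtained from those over $\Z$ by extension of scalars. Hence the additive map $D \mapsto \lambda_D$ induces a $\kk$-linear map $\lambda \colon \End_{\Heis(G)}(\one) \to \kk[z]$.

Let $D_m \in \End(\one)$ be $F^r \hat\omega^m E^r$, closed off with $r$ nested cups $c$ below and $r$ nested caps $d'$ above. Consider its action on $\triv(X)$, over $\Z$. The cups adjoin $r$ orbits and produce the list of their base points. Each bubble then multiplies by $|X| + r|G|$, and the caps send the list back to $1$. Thus $\lambda(D_m) = (z + r|G|)^m$. Closing off the equation $q(\hat\omega)E^r = 0$ in the same way and applying $\lambda$, we get $q(z + r|G|) = 0$. Hence $q = 0$.
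\end{proof}

\section{Points\label{sec:points}}

In this section we construct a supply of morphisms into $V^k E^r$ that behave like $k$-tuples of elements of $X_r$.

\begin{defin}
For $a \in X_r$, choose $w \in G_r$ with $a = wp_1$, and define
\[
    x_a := (Vw) \circ (EcE^{r-1}) \circ w^{-1} \colon E^r \to VE^r.
\]
This does not depend on $w$, since the stabilizer of $p_1$ acts only on the last $r-1$ strands. The \emph{point} attached to $\ba = (a_1,\dotsc,a_k) \in X_r^k$ is
\[
    x_\ba := (V^{k-1} x_{a_k}) \circ \dotsb \circ (V x_{a_2}) \circ x_{a_1} \colon E^r \to V^k E^r.
\]
For the empty tuple, this is the identity of $E^r$.
\end{defin}

For example, when $r = 2$, we have
\[
    x_{p_1} =
    \begin{tikzpicture}[anchorbase]
        \draw[->] (0,0) -- (0,1);
        \draw[->] (0.4,1) -- (0.4,0.8) arc(180:360:0.2) -- (0.8,1);
        \draw[->] (1.2,0) -- (1.2,1);
    \end{tikzpicture}
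    \ ,\qquad
    x_{p_2} =
    \begin{tikzpicture}[anchorbase]
        \draw[->] (0,0) to[out=up,in=down] (0.8,1);
        \draw[->] (0.8,0) to[out=up,in=down] (0,1);
        \draw[->] (0.4,1) to[out=down,in=down,looseness=1.3] (1.2,1);
    \end{tikzpicture}
    \ .
\]
It is immediate from the definition that, for $w \in G_r$ and $\ba \in X_r^k$,
\begin{equation} \label{equiv}
    x_{w\ba} = (V^k w) \circ x_\ba \circ w^{-1},
    \qquad \text{and} \qquad
    x_\ba E \text{ is the point attached to } \ba \in X_{r+1}^k.
\end{equation}
For $r = 1$, the definition and the first identity in \eqref{isotopy} give
\begin{equation} \label{one}
    x_{p_1 g} = e_{g^{-1}} c_g,\qquad
    x_{(p_1,p_1 g)} = E c_{g^{-1}} c_g.
\end{equation}
For $r=2$, the second identity in \eqref{isotopy} gives
\begin{equation} \label{pitch}
    x_{p_2} \circ s = (Vs) \circ x_{p_1} = (EtE) \circ (EEc).
\end{equation}
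We substitute this into $x_{(p_1,p_2)} = (VVs) \circ (VEcE) \circ (Vs) \circ x_{p_1}$ and use the interchange law. This gives the first of the formulas
\begin{equation} \label{two}
    x_{(p_1,p_2)} = (EtFs) \circ (EEc^{(2)}),\qquad
    x_{(p_2,p_1)} = (EtFEE) \circ (s\, c^{(2)}),
\end{equation}
and the second follows from \eqref{equiv}.

\begin{prop} \label{enough}
Let $\varphi \colon V^k E^r \to Z$ be a morphism of $\Heis(G)$. If $(\varphi E^m) \circ x_\ba = 0$ for all $m \ge 0$ and $\ba \in X_{r+m}^k$, then $\varphi = 0$.
\end{prop}

\begin{proof}
We first prove the following claim, for all objects $Y$ and $Z$, by induction on $r$.
\begin{quote}
If $\varphi \colon YVE^r \to Z$ satisfies $(\varphi E^m) \circ (Yx_a) = 0$ for all $m \ge 0$ and $a \in X_{r+m}$, then $\varphi = 0$.
\end{quote}
When $r = 0$, the case $m=1$, $a = p_1$ says that $(\varphi E) \circ (YEc) = 0$. So $\varphi = 0$ by \eqref{H2}.

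Let $r > 0$. By the second relation in \eqref{H3}, it is enough to show that
\[
    \varphi \circ (YEc_g E^{r-1}) \quad (g \in G)
    \qquad \text{and} \qquad
    \varphi' := \varphi \circ (YEtE^{r-1})
\]
vanish. The former do, since $Ec_gE^{r-1} = x_{p_1 g} \circ g^{(1)}$ by \eqref{one}. To treat $\varphi' \colon (YE)VE^{r-1} \to Z$, let $n = r-1+m$ and $a = wp_1 \in X_n$. By \eqref{pitch} and \eqref{equiv},
\[
    (EtE^n) \circ (Ex_a)
    = (VEw) \circ x_{p_2} \circ s_1 \circ (Ew^{-1})
    = x_b \circ w',
\]
where $b = (Ew)p_2 \in X_{r+m}$ and $w' = (Ew) \circ s_1 \circ (Ew^{-1})$. Hence
\[
    (\varphi' E^m) \circ (YEx_a) = (\varphi E^m) \circ (Yx_b) \circ (Yw') = 0.
\]
The induction hypothesis gives $\varphi' = 0$, and the claim follows.

We now prove the proposition by induction on $k$, the case $k=0$ being trivial. For $m \ge 0$ and $a \in X_{r+m}$, put $\psi := (\varphi E^m) \circ (V^{k-1}x_a)$. For all $l \ge 0$ and $\bb \in X_{r+m+l}^{k-1}$, we have $(\psi E^l) \circ x_\bb = (\varphi E^{m+l}) \circ x_{(\bb,a)} = 0$. So $\psi = 0$ by induction. The claim, with $Y = V^{k-1}$, now gives $\varphi = 0$.
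\end{proof}

\section{The embedding functor\label{sec:embed}}

We can now state and prove the embedding theorem. Consider the following morphisms between powers of $V$ in $\Heis(G)$:
\[
    \hat\mu := Ed'F,\qquad
    \hat\Delta := EcF,\qquad
    \hat\eta := c',\qquad
    \hat\varepsilon := d,\qquad
    \hat\tau_g := e_g\, e_{g^{-1}}^*,\qquad
    \hat\sigma := \sigma' + \sigma'',
\]
where
\begin{align*}
    \sigma' &:=
    \begin{tikzpicture}[anchorbase]
        \draw[->] (0,0) to[out=up,in=down] (1,1);
        \draw[<-] (0.5,0) to[out=up,in=down] (1.5,1);
        \draw[->] (1,0) to[out=up,in=down] (0,1);
        \draw[<-] (1.5,0) to[out=up,in=down] (0.5,1);
    \end{tikzpicture}
    \ = (EtF) \circ (s\, s^*) \circ (Et'F),
    \\
    \sigma'' &:= \sum_{g \in G}
    \begin{tikzpicture}[anchorbase]
        \draw[->] (-0.55,-0.6) -- (-0.55,0.6);
        \draw[->] (-0.3,0.6) -- (-0.3,0.5) arc(180:360:0.3) -- (0.3,0.6);
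        \draw[<-] (-0.3,-0.6) -- (-0.3,-0.5) arc(180:0:0.3) -- (0.3,-0.6);
        \draw[<-] (0.55,-0.6) -- (0.55,0.6);
        \token{south}{0,0.2}{g};
        \token{north}{0,-0.2}{g};
        \token{east}{-0.55,0}{g^{-1}};
        \token{west}{0.55,0}{g^{-1}};
    \end{tikzpicture}
    = \sum_{g \in G} (\hat\tau_{g^{-1}} V) \circ \hat\Delta \circ \hat\mu \circ (V \hat\tau_g).
\end{align*}

\begin{theo}[{\cite[Th.~7.1]{NS21}}] \label{main}
For any commutative ring $\kk$ and finite group $G$, the assignments
\[
    \go \mapsto V,\quad
    \mu \mapsto \hat\mu,\quad
    \Delta \mapsto \hat\Delta,\quad
    \sigma \mapsto \hat\sigma,\quad
    \eta \mapsto \hat\eta,\quad
    \varepsilon \mapsto \hat\varepsilon,\quad
    \tau_g \mapsto \hat\tau_g
\]
define a faithful strict $\kk$-linear monoidal functor $\Psi \colon \Par(G) \to \Heis(G)$.
\end{theo}

Both the existence and the faithfulness of $\Psi$ will come from evaluating these morphisms on points. Given $f \colon V^k \to V^l$, $\ba \in X_r^k$, $\bb \in X_r^l$, and $\gamma \in \kk$, we write
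\[
    f \colon \ba \mapsto \gamma\, \bb
    \qquad \text{to mean} \qquad
    (fE^r) \circ x_\ba = \gamma\, x_\bb.
\]
Such statements can be composed. By \eqref{equiv}, they remain true if we apply an element of $G_r$ to both tuples, or if we increase $r$. They are also local: if $f \colon \ba \mapsto \gamma\,\bb$, then, by the interchange law,
\[
    V^i f V^j \colon (\bu,\ba,\bv) \mapsto \gamma\, (\bu,\bb,\bv)
    \qquad \text{for all } \bu \in X_r^i,\ \bv \in X_r^j.
\]

\begin{lem} \label{rules}
For all $r$ and all $a,b \in X_r$, we have
\begin{gather*}
    \hat\varepsilon \colon (a) \mapsto (\,),\qquad
    \hat\Delta \colon (a) \mapsto (a,a),\qquad
    \hat\tau_g \colon (a) \mapsto (ag^{-1}), \\
    \hat\mu \colon (a,b) \mapsto \delta_{a,b}\, (a),\qquad
    \hat\sigma \colon (a,b) \mapsto (b,a).
\end{gather*}
\end{lem}

\begin{proof}
We may assume that $a = p_1$ and that $(a,b)$ is one of the pairs \eqref{pairs}, with $r$ as small as possible.

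\medskip

\noindent \emph{Counit, split, and tokens}: Composing $x_{p_1} = Ec$ with $\hat\varepsilon E$, $\hat\Delta E$, and $\hat\tau_g E$ gives $E$, $Ecc$, and $e_g c_{g^{-1}}$, respectively. By \eqref{one}, these are the required points.

\medskip

\noindent \emph{Merge}: By \eqref{one} and \eqref{H3}, we have $(\hat\mu E) \circ x_{(p_1,p_1g)} = \delta_{g,1}\, Ec$. By \eqref{two} and $d' \circ t = 0$, we have $(\hat\mu EE) \circ x_{(p_1,p_2)} = 0$.

\medskip

\noindent \emph{Crossing}: By the rules just proved, the summand of $\sigma''$ indexed by $g$ sends $(a,b)$ to $\delta_{ag,b}\,(b,a)$. So $\sigma''$ exchanges $a$ and $b$ if $aG = bG$, and gives zero otherwise. It remains to see that $\sigma'$ does the opposite. It kills $(p_1,p_1g)$, by \eqref{one} and $t' \circ c_{g^{-1}} = 0$. By \eqref{two} and $t' \circ t = EF$,
\[
    (\sigma' EE) \circ x_{(p_1,p_2)}
    = (EtFEE) \circ (s\, s^* s) \circ (EEc^{(2)})
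    = (EtFEE) \circ (s\, c^{(2)})
    = x_{(p_2,p_1)}.
\]
The middle equality holds because $(s^* s) \circ c^{(2)} = c^{(2)}$, by \eqref{isotopy} and $s \circ s = EE$.
\end{proof}

\begin{prop} \label{exists}
The assignments in Theorem~\ref{main} respect the relations \eqref{P1}--\eqref{P5}.
\end{prop}

\begin{proof}
By Proposition~\ref{enough}, two morphisms $V^k \to V^l$ are equal if they agree on all points. We first take the relations that do not involve $\eta$, in the order in which they are listed. By Lemma~\ref{rules}, all sides of each relation act as follows:
\begin{align*}
    \eqref{P1}&: & &(a) \mapsto (a), \qquad (a,b) \mapsto \delta_{a,b}\,(a,a); \\
    \eqref{P2}&: & &(a,b) \mapsto (a,b), \qquad (a_1,a_2,a_3) \mapsto (a_3,a_2,a_1); \\
    \eqref{P3}&: & &(a,b) \mapsto (b), \qquad (a_1,a_2,a_3) \mapsto \delta_{a_1,a_2}\,(a_3,a_1), \qquad (a,b) \mapsto (b,b,a); \\
    \eqref{P4}&: & &(a,b) \mapsto \delta_{a,b}\,(a), \qquad (a) \mapsto \delta_{g,h}\,(ag^{-1}); \\
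    \eqref{P5}&: & &(a) \mapsto (ah^{-1}g^{-1}), \quad (a) \mapsto (a), \quad (a,b) \mapsto (b,ag^{-1}), \quad (a) \mapsto (ag^{-1},ag^{-1}).
\end{align*}
Rotation interchanges $\hat\mu$ with $\hat\Delta$, $\hat\eta$ with $\hat\varepsilon$, and $\hat\tau_g$ with $\hat\tau_{g^{-1}}$, and it fixes $\sigma'$ and $\sigma''$. So the three relations involving $\eta$ are the rotations of
\[
    (\hat\varepsilon V) \circ \hat\Delta = V,\qquad
    (\hat\varepsilon V) \circ \hat\sigma = V\hat\varepsilon,\qquad
    \hat\varepsilon \circ \hat\tau_{g^{-1}} = \hat\varepsilon,
\]
and these also hold on points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Proposition~\ref{exists} gives the functor $\Psi$. Since $\go$ is self-dual, $\Psi$ is faithful provided that it is injective on each $\Hom(\go^k,\one)$. Suppose that $f \colon \go^k \to \one$ satisfies $\Psi(f) = 0$. By Lemma~\ref{span}, we can write
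\[
    f = \sum_{(Q,\bh)} q_{Q,\bh}(\omega) \circ [Q,\bh],\qquad q_{Q,\bh} \in \kk[z],
\]
where the sum is over representatives of the equivalence classes of $G$-partitions. We have $\Psi(\omega) = \hat\omega$. By Lemma~\ref{rules}, $\Psi([Q,\bh])$ sends $\ba \in X_r^k$ to the empty tuple if $i \mapsto a_i h_i^{-1}$ is constant on each part of $Q$, and to zero otherwise.

Assume that some coefficient is nonzero. Among the terms with nonzero coefficient, choose $(P,\bg)$ with the largest number of parts, say $P_1,\dotsc,P_r$. Define $\ba \in X_r^k$ by $a_i := p_j g_i$ for $i \in P_j$. Suppose that $q_{Q,\bh} \ne 0$ and that $a_i h_i^{-1}$ is constant on each part of $Q$. Then $Q$ refines $P$, so $Q = P$ by maximality. It follows that $g_i h_i^{-1}$ is constant on each part, so $(Q,\bh)$ is equivalent to $(P,\bg)$. Thus exactly one term survives evaluation at $\ba$, and
\[
    0 = \bigl(\Psi(f) E^r\bigr) \circ x_\ba = q_{P,\bg}(\hat\omega)\, E^r.
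\]
Proposition~\ref{bubble} gives $q_{P,\bg} = 0$, a contradiction. Hence $f = 0$.
\end{proof}

\begin{rem}
The proof shows that the morphisms $\omega^m \circ [P,\bg]$, with one $(P,\bg)$ from each equivalence class, are linearly independent. So they form a basis of $\Hom_{\Par(G)}(\go^k,\one)$. For finite $G$, the basis of $G$-partition diagrams from \cite[Th.~4.4, Rem.~4.5]{NS21} is therefore a consequence of the argument.
\end{rem}

\section{Compatibility of categorical actions\label{sec:compat}}

We end by recovering \cite[Th.~8.1]{NS21}, which says that $\Psi$ intertwines the actions of the two categories on modules for wreath products. For $M \in \cS$, the map $[y,m] \mapsto y \otimes \theta_y m$ is an isomorphism $(VM)(X) \cong \kk X \otimes M(X)$, natural in $M$ and $X$. Iterating it, we identify $(V^k \triv)(X_n)$ with the $k$-th tensor power of the permutation representation $\kk X_n$ of $G_n$.

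\begin{theo}
Under this identification, $\hat\eta$ acts by inserting the factor $\sum_{y \in X_n} y$. The images under $\Psi$ of the other generators act on tensors $a_1 \otimes \dotsb \otimes a_k$, $a_i \in X_n$, by the rules of Lemma~\ref{rules}.
\end{theo}

\begin{proof}
The statement about $\hat\eta$ is the formula for $c'$ in \eqref{action}. The module $(E^n\triv)(X_n)$ has a basis indexed by the isomorphisms $j \colon X_n \to X_n$, where $j$ corresponds to the list with entries $j(p_1),\dotsc,j(p_n)$. By \eqref{action}, $w \in G_n$ acts by $j \mapsto j \circ w^{-1}$, and $x_{p_1}$ acts by $j \mapsto j(p_1) \otimes j$. Hence $x_\ba$ sends the identity map $j$ to $a_1 \otimes \dotsb \otimes a_k \otimes j$. So, if $f \colon \ba \mapsto \gamma\,\bb$, then the action of $f$ on $(V^k E^n \triv)(X_n)$ sends this element to $\gamma\, b_1 \otimes \dotsb \otimes b_l \otimes j$. The result follows by naturality, applied to the morphism $E^n\triv \to \triv$ that sends every list to $1$.
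\end{proof}

\end{document}
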